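\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of spreading for a KPP road-field system\\ with periodic exchange terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Fisher-KPP equation in a half-plane, coupled with a diffusion equation on the boundary line through periodic exchange rates which may vanish. Giletti, Monsaingeon and Zhou~\cite{GMZ} proved that solutions spread along the line at a speed given by a generalized principal eigenvalue, and that this speed exceeds the KPP speed exactly when the diffusivity on the line is more than twice that in the half-plane. We give a short and self-contained proof of these results under the same hypotheses. The speed is defined as the fastest rate at which the linearized flow carries one fixed bump to an amplified copy of itself. The spreading theorem follows directly from this definition, and the eigenvalue formula comes from separating two convex sets in the plane.
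\end{abstract}
\smallskip
\hspace{8mm} {\small \textbf{Keywords.} Road-field system, spreading speed, periodic media, superadditivity.}

\section{Introduction}

The basic model for the invasion of a territory by a species is the Fisher-KPP equation $\partial_t v=d\Delta v+f(v)$, see~\cite{Fisher,KPP}. Here $d>0$, and $f\in C^{1,r}_{loc}([0,\infty))$, with $0<r<1$, satisfies
\begin{equation}\label{hyp}
f(0)=f(1)=0,\qquad \frac{f(s)}{s}\ \text{ is decreasing and tends to $-\infty$ as $s\to+\infty$}.
\end{equation}
A population which is initially localized then spreads at the speed
$$c^*_{KPP}=2\sqrt{d\rho},\qquad\text{where }\ \rho:=f'(0)>0,$$
see~\cite{AW}. In a periodic environment the speed is no longer explicit, and is expressed through a family of principal eigenvalues~\cite{GF,Wein02}.

To describe invasions which follow a transport line, Berestycki, Roquejoffre and Rossi~\cite{BRR} placed this equation in a \emph{field} $\Omega=\R\times(0,\infty)$ and let it exchange individuals with a \emph{road} $\{y=0\}$, on which the density is $u$ and the diffusivity is $D>0$:
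\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\partial_t u-D\partial_x^2u=\nu(x)v(t,x,0)-\mu(x)u, & t>0,\ x\in\R,\\[2pt]
\partial_t v-d\Delta v=f(v), & t>0,\ (x,y)\in\Omega,\\[2pt]
-d\partial_y v(t,x,0)=\mu(x)u-\nu(x)v(t,x,0), & t>0,\ x\in\R.
\end{array}
\right.
\end{equation}
For constant $\mu$ and $\nu$, they found that the road increases the speed if and only if $D>2d$. Henderson and Lam~\cite{HL} later recovered this from the theory of Hamilton-Jacobi equations with junctions.

The case of periodic $\mu$ and $\nu$ was settled by Giletti, Monsaingeon and Zhou~\cite{GMZ}. They truncate the field to a strip, apply the Krein-Rutman theorem there, prove concavity of the eigenvalue by a max-min formula, and let the width of the strip go to infinity. To bound the speed from below, they continue the eigenvalue to complex parameters and use Rouch\'e's theorem to build oscillating subsolutions. M.~Zhang~\cite{Zhang} treated a periodic reaction term, by a method which she notes can be adapted to periodic exchanges. It also goes through strips and their principal eigenvalues, and combines them with the dynamical systems approach to spreading speeds. Generalized principal eigenvalues of road-field systems are studied further in~\cite{BDR}, again by truncation.

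The purpose of this note is to prove the main results of~\cite{GMZ} without any of these tools. From the theory of partial differential equations we only use classical facts about scalar equations: heat kernels, maximum principles, local estimates and the interior Harnack inequality~\cite{GT,LSU}.

\subsection{Main results}

Our hypotheses are those of~\cite{GMZ}: $f$ satisfies~\eqref{hyp}, and $\mu,\nu\in C^{1,r}(\R)$ are $L$-periodic, non-negative and not identically zero. We put $\mu_1=\max\mu$. A \emph{datum} is a pair $w=(u,v)$ of non-negative, bounded and continuous functions on $\R$ and $\overline\Omega$. Pairs are compared componentwise, and ``periodic'' means $L$-periodic in $x$. The \emph{linearized system} is~\eqref{model} with $f(v)$ replaced by $\rho v$.

All the statements of this subsection are due to~\cite{GMZ}. The first one identifies the invading state.

\begin{theo}\label{th:liouville}
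System~\eqref{model} has exactly one positive bounded steady state $W=(U,V)$. It is periodic and bounded away from zero, and $V(x,y)\to1$ as $y\to+\infty$, uniformly in $x$.
\end{theo}

The central result is the existence of a spreading speed along the road. We state it for the left direction; the right direction follows by changing $x$ into $-x$.

\begin{theo}\label{th:spread}
There is a finite $c^*=c^*(D)\geq c^*_{KPP}$ with the following property. If $(u,v)$ solves~\eqref{model} with a non-zero compactly supported datum, then for every $R>0$,
\begin{align}
&\lim_{t\to+\infty}\ \sup_{x\leq-ct,\ 0\leq y\leq R}\big(u(t,x)+v(t,x,y)\big)=0 &&\text{if } c>c^*,\label{outer}\\
&\lim_{t\to+\infty}\ \sup_{-ct\leq x\leq0,\ 0\leq y\leq R}\big(|u(t,x)-U(x)|+|v(t,x,y)-V(x,y)|\big)=0 &&\text{if } 0<c<c^*.\label{inner}
\end{align}
\end{theo}

To characterize $c^*$, observe that $e^{\alpha x+\lambda t}(p(x),q(x,y))$ solves the linearized system when
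\begin{equation}\label{eigen}
\left\{
\begin{array}{ll}
Dp''+2D\alpha p'+(D\alpha^2-\mu)p+\nu q(\cdot,0)=\lambda p & \text{in }\R,\\[2pt]
d\Delta q+2d\alpha\,\partial_xq+(d\alpha^2+\rho)q=\lambda q & \text{in }\Omega,\\[2pt]
-d\partial_yq(\cdot,0)=\mu p-\nu q(\cdot,0) & \text{in }\R.
\end{array}
\right.
\end{equation}

\begin{theo}\label{th:formula}
For each $\alpha\in\R$ there is a least $\lambda=\lambda(\alpha)$ for which~\eqref{eigen} has a positive periodic solution. The function $\lambda(\cdot)$ is convex, and
\begin{equation}\label{formula}
c^*(D)=\min_{\alpha>0}\frac{\lambda(\alpha)}{\alpha}.
\end{equation}
\end{theo}

In the notation of~\cite{GMZ}, $\lambda(\alpha)$ is $-\Lambda(\alpha)$. The effect of the road is then described as follows.

\begin{theo}\label{th:speedup}
One has $c^*(D)>c^*_{KPP}$ if and only if $D>2d$. Moreover, for $D>d$,
$$\frac{\rho}{\sqrt{\rho+\mu_1}}\leq\frac{c^*(D)}{\sqrt D}\leq\sqrt{\frac{\rho D}{D-d}},$$
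so that $c^*(D)/\sqrt D$ stays between two positive constants as $D\to\infty$.
\end{theo}

The same method applies to data with a slow exponential decay.

\begin{prop}\label{prop:exp}
Let $\alpha^*$ be the smallest minimizer in~\eqref{formula}, and let $0<\alpha<\alpha^*$. Suppose that the datum satisfies, for $x\leq0$,
$$m(0)e^{\alpha x}\leq u_0(x)\leq Me^{\alpha x},\qquad m(y)e^{\alpha x}\leq v_0(x,y)\leq Me^{\alpha x},$$
with $M>0$ and $m$ positive and continuous on $[0,\infty)$. Then~\eqref{outer} and~\eqref{inner} hold with $\lambda(\alpha)/\alpha$ in place of $c^*$. This speed equals $d\alpha+\rho/\alpha$ if $(D-d)\alpha^2\leq\rho$.
\end{prop}

Let us explain the argument. We fix a bump $\phi$, and record the triples $(t,k,\ell)$ such that the linearized solution issued from $\phi$ lies, at time $t$, above $e^\ell$ times the copy of $\phi$ placed $k$ periods to the left. Such triples can be added, and $c^*$ is defined as the supremum of $kL/t$ over those with $\ell>0$. Repeating one of them gives~\eqref{inner}. Conversely, a solution which is not small at a point $x\leq-ct$ produces a full bump there after a bounded delay. This forces $c\leq c^*$ and gives~\eqref{outer}. The eigenvalue only appears afterwards, as the supremum of $(\ell+\alpha kL)/t$.

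Several of the underlying ideas are borrowed. Finding a speed by subadditivity, and relating it to exponential moments by convex duality, goes back to the work of Hammersley, Kingman and Biggins on branching processes~\cite{Ham,King,Big}. For scalar KPP equations, subadditivity was used by Nolen and Xin~\cite{NX} and, together with the hair-trigger effect, by Zlato\v{s}~\cite{Zlatos} and Y.~P.~Zhang and Zlato\v{s}~\cite{ZZ}; these are the works closest in spirit to Section~\ref{sec:spread}. Propagating a bump by iterating a time-$T$ map is Weinberger's method~\cite{Wein82}, and obtaining a positive solution by sending a source to infinity is classical, see~\cite{Pinsky}. Section~\ref{sec:prelim} condenses arguments of~\cite{BRR,GMZ}. Identity~\eqref{moment} is a weighted form of the conservation of mass noted in~\cite{BRR}. The averaging identities~\eqref{average}, their use for the threshold, and the supersolution of Section~\ref{sec:exp} come from~\cite{GMZ}. No result of these works is assumed below.

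\paragraph{Outline of the paper.} Section~\ref{sec:prelim} deals with the Cauchy problem and Theorem~\ref{th:liouville}. Theorem~\ref{th:spread} is proved in Section~\ref{sec:spread}, independently of what follows. Section~\ref{sec:eigen} contains the proof of Theorem~\ref{th:formula}, and Section~\ref{sec:accel} those of Theorem~\ref{th:speedup} and Proposition~\ref{prop:exp}.

\section{The evolution problem and its steady states}\label{sec:prelim}

\subsection{Preliminaries}

We set $f(s)=\rho s$ for $s<0$. Subsolutions and supersolutions are classical for $t>0$, continuous up to $t=0$, and satisfy the three lines of the system with $\leq$ and $\geq$ respectively.

\begin{lem}\label{lem:comp}
Let $\underline w$ be a subsolution and $\overline w$ a supersolution on $[0,T]$, either of~\eqref{model} or of the linearized system. Assume that both are bounded or, in the linearized case, only that $\overline w-\underline w$ is bounded from below. If $\underline w\leq\overline w$ at $t=0$, then $\underline w\leq\overline w$ on $[0,T]$. If in addition they differ at $t=0$, both components are strictly ordered everywhere for $t>0$.
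\end{lem}

\begin{proof}
The difference $(\hat u,\hat v)=\overline w-\underline w$ satisfies, for some bounded function $b$,
$$\partial_t\hat u-D\partial_x^2\hat u+\mu\hat u\geq\nu\hat v|_{y=0},\qquad \partial_t\hat v-d\Delta\hat v\geq b\hat v,\qquad (-d\partial_y\hat v+\nu\hat v)|_{y=0}\geq\mu\hat u.$$
Let $\omega=2+\mu_1/d$. For large $K$, the pair $H=e^{Kt}\cosh x\,(1,e^y+e^{-\omega y})$ satisfies these three inequalities strictly, and hence so does $(\hat u,\hat v)+\eps H$ for $\eps>0$. The latter pair is positive at $t=0$ and outside a compact set. A first zero on the road, in $\Omega$ or on $\partial\Omega$ would contradict the first, second or third strict inequality respectively. Letting $\eps\to0$ gives $\hat u,\hat v\geq0$.

If $\hat v$ has a zero at a time $t_0>0$, then $\hat v\equiv0$ up to time $t_0$ by the strong maximum principle and Hopf's lemma, and so $\hat u(t_0,\cdot)=0$ wherever $\mu>0$. If $\hat u$ has a zero at time $t_0$, then $\hat u\equiv0$ up to time $t_0$, and so $\hat v(t_0,\cdot,0)=0$ wherever $\nu>0$. In either case both components vanish identically at $t=0$.
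\end{proof}

By \emph{local estimates} we mean the following fact: a bound on a solution in a parabolic cylinder gives a $C^{1+r/2,\,2+r}$ bound in a smaller cylinder, up to the road. It results from the scalar $L^p$ and Schauder estimates~\cite[Chapter~IV]{LSU}, applied to $u$, then to $v$ with the Robin data $\mu u$, and then to $u$ again.

We need two supersolutions. For the first one, let $P>0$ be the periodic solution of $-DP''+\mu P=\nu$, which exists because $\mu\geq0$ and $\mu\not\equiv0$. With $\sigma=2\mu_1\max P/d$, the pair
$$\overline W_M=M\,(2P(x),\,1+e^{-\sigma y})$$
is a supersolution of~\eqref{model} as soon as $f(s)\leq-d\sigma^2s$ for all $s\geq M$, that is, for all large $M$. The second one is $e^{Kt+\beta x}(1,e^{-\omega y})$. For any $\beta\in\R$, it is a supersolution of the linearized system when $K$ is large.

Existence is routine. Written in Duhamel form, with the heat kernel of $\R$ and the Neumann heat kernel of $\Omega$, each system becomes a Volterra equation for bounded continuous pairs, whose kernel has norm $O(1+(t-s)^{-1/2})$. The contraction principle gives a solution for short times, which is classical by parabolic regularity. It is global in the linear case. For~\eqref{model} it is global as well, because it stays between $0$ and some $\overline W_M$.

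We denote by $Q_tw$ and $S_tw$ the solutions of~\eqref{model} and of the linearized system with datum~$w$. Both flows preserve order and commute with the shifts
$$\tau_k(u,v)=\big(u(x+kL),\,v(x+kL,y)\big),\qquad k\in\Z.$$
Since $f(s)\leq\rho s$, we have $Q_tw\leq S_tw$. For every compactly supported datum $\psi$ and every $\beta\in\R$, there are $C$ and $K$ such that
\begin{equation}\label{crude}
S_t\psi\leq Ce^{Kt+\beta x}(1,e^{-\omega y}).
\end{equation}

\subsection{The Liouville theorem}

Let $\varphi$ be the first Dirichlet eigenfunction of a disc $B$ with center $(0,y_0)$ and closure in $\Omega$, extended by zero. Choosing $B$ large and then $\varphi$ small, we have
\begin{equation}\label{bump}
-d\Delta(\eps\varphi)<f(\eps\varphi)\quad\text{in $B$, for all }0<\eps\leq1.
\end{equation}
The bump used throughout the paper is the datum $\phi=(0,\varphi)$.

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
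Scalar comparison in $B$ gives $Q_t(\eps\phi)\geq\eps\phi$, so $Q_t(\eps\phi)$ is non-decreasing in~$t$. For large $M$, the solution $Q_t\overline W_M$ is periodic, non-increasing in $t$, and above $Q_t\phi$. By local estimates these solutions converge locally uniformly to positive bounded steady states, which we call $W_\eps$ and $W^M$.

Let $W=(U,V)$ be any positive bounded steady state, and let $\tilde\varphi$ be a translate of $\varphi$ with support in $\Omega$. We have $\eps\tilde\varphi<V$ for small $\eps$, and~\eqref{bump} rules out a first contact as $\eps$ increases to~$1$. Thus $V\geq\tilde\varphi$. This has two consequences.

First, $V\geq\varphi(0,y_0)$ for $y\geq y_0$, so $m:=\liminf_{y\to\infty}\inf_xV$ is positive. Suitable translates of $V$ converge to a solution of $-d\Delta V_\infty=f(V_\infty)$ in $\R^2$ which attains its minimum $m$. Hence $f(m)\leq0$, that is, $m\geq1$. In the same way $\limsup_{y\to\infty}\sup_xV\leq1$, so $V\to1$ uniformly.

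Second, $W\geq\tau_k\phi$, and hence $W\geq\tau_kW_1$, for all $k$. Taking $W=W_1$ shows that $W_1$ is periodic, and therefore bounded away from zero. Taking $k=0$ shows that $W_1\leq W\leq W^M$ for large~$M$.

It remains to see that $W^M=W_1$. Let $\theta$ be the least number with $\theta W_1\geq W^M$, and suppose that $\theta>1$. By~\eqref{hyp}, $\theta W_1$ is a supersolution. The field component of $\theta W_1-W^M$ tends to $\theta-1$ as $y\to\infty$. By Lemma~\ref{lem:comp} and periodicity, both components then have a positive infimum, which contradicts the minimality of $\theta$.
\end{proof}

By uniqueness, $W_\eps=W^M=W$. So for $0<\eps\leq1$ and large $M$, as $t\to+\infty$,
\begin{equation}\label{hair}
Q_t(\eps\phi)\to W\ \text{ locally uniformly},\qquad Q_t\overline W_M\to W\ \text{ uniformly on each strip }\{y\leq R\}.
\end{equation}

\section{The spreading speed}\label{sec:spread}

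\subsection{Definition of the speed}

We introduce
$$\Gamma=\big\{(t,k,\ell)\in(0,\infty)\times\Z\times\R\ :\ S_t\phi\geq e^\ell\tau_k\phi\big\},\qquad
c^*=\sup\Big\{\frac{kL}{t}\ :\ (t,k,\ell)\in\Gamma,\ \ell>0\Big\}.$$
The set $\Gamma$ is closed under addition, because $S_t$ is a linear, order preserving semigroup which commutes with the shifts. From now on we write $\gamma(\alpha)=d\alpha^2+\rho$.

\begin{lem}\label{lem:bounds}
\begin{itemize}
\item[(i)] For each $c\in\R$, the set $\Gamma$ contains triples $(t,\lfloor ct/L\rfloor,\ell_t)$ with $\ell_t/t\to\rho-\frac{c^2}{4d}$ as $t\to+\infty$.
\item[(ii)] If $(t,k,\ell)\in\Gamma$ and $\alpha\in\R$, then $\ell+\alpha kL\leq t\max\{D\alpha^2,\gamma(\alpha)\}$.
\end{itemize}
In particular $c^*_{KPP}\leq c^*<+\infty$.
\end{lem}

\begin{proof}
Let $(u,v)=S_t\phi$. Since $v\geq0$ on $\partial\Omega$, comparison with the Dirichlet problem gives, for $z=(x,y)$ and $z'=(x',y')$,
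$$v(t,z)\geq\frac{e^{\rho t}}{4\pi dt}\int_B e^{-\frac{|z-z'|^2}{4dt}}\Big(1-e^{-\frac{yy'}{dt}}\Big)\varphi(z')\,dz'.$$
If $t\geq1$, $k=\lfloor ct/L\rfloor$ and $z$ is in the support of $\tau_k\phi$, then $|z-z'|\leq|c|t+C$. The right-hand side is therefore at least $C^{-1}t^{-2}e^{(\rho-c^2/4d)t}$, for another constant $C$. This proves~(i).

Next let $I(t)=\int_\R ue^{-\alpha x}+\int_\Omega ve^{-\alpha x}$. We differentiate and integrate by parts, as~\eqref{crude} and local estimates allow. The exchange terms cancel, and we are left with
\begin{equation}\label{moment}
I'(t)=D\alpha^2\int_\R ue^{-\alpha x}+\gamma(\alpha)\int_\Omega ve^{-\alpha x}\leq\max\{D\alpha^2,\gamma(\alpha)\}\,I(t).
\end{equation}
As $(t,k,\ell)\in\Gamma$ implies $I(t)\geq e^{\ell+\alpha kL}I(0)$, we get~(ii). The bounds on $c^*$ follow from~(i) with $0<c<c^*_{KPP}$ and from~(ii) with $\alpha=1$.
\end{proof}

The next lemma says that a solution which is not small at one point soon lies above a definite multiple of the bump.

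\begin{lem}\label{lem:restart}
Given $\delta,M,R>0$, there is $\kappa>0$ such that $S_1w\geq\kappa\phi$ for every datum $w=(u,v)$ which is $M$-Lipschitz on $\{|x|,y\leq R+1\}$ and satisfies $u(x)+v(x,y)\geq\delta$ at some point of $\{|x|,y\leq R\}$.
\end{lem}

\begin{proof}
One of $u$, $v$ is at least $\delta/4$ within distance $\min\{1,\delta/4M\}$ of that point. Hence $w$ lies above one member of a finite family of non-zero data $\psi_j$ which depends only on $\delta,M,R$: take small bumps centered on a fine grid. Each $S_1\psi_j$ is positive by Lemma~\ref{lem:comp}, so it exceeds a positive multiple of $\phi$.
\end{proof}

\subsection{Proof of the spreading theorem}\label{sec:proof}

Let $w(t)=Q_tw_0$, where $w_0$ is a non-zero compactly supported datum.

\begin{proof}[Proof of~\eqref{inner}]
For any $\eta,T>0$, the pair $\eps e^{-\eta t}S_t\phi$ is a subsolution of~\eqref{model} on $[0,T]$ when $\eps$ is small, because $f(s)\geq(\rho-\eta)s$ for small $s\geq0$. Therefore
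\begin{equation}\label{step}
(T,k,\ell')\in\Gamma\ \text{ and }\ \ell<\ell'\quad\Longrightarrow\quad Q_T(\eps\phi)\geq\eps e^\ell\tau_k\phi\ \text{ for all small }\eps>0.
\end{equation}
Let $0<c<c^*$, and choose $(T,k,\ell')\in\Gamma$ with $\ell'>0$ and $kL>cT$. Fix $\eps\in(0,1]$ so small that~\eqref{step} holds with $\ell=0$ and that $w(1)\geq\eps\phi$. By induction,
$$w(1+nT)\geq\eps\tau_{nk}\phi\qquad\text{for all }n\geq0.$$
Given $x\in[-ct,0]$, take $n=\lfloor|x|/(kL)\rfloor$. Then $x+nkL\in[-kL,0]$, and the remaining time $s=t-1-nT$ is at least $(1-\frac{cT}{kL})t-1$, which tends to $+\infty$. For large $t$ and $M$ we thus have
$$\tau_{nk}Q_s(\eps\phi)\leq w(t)\leq Q_t\overline W_M.$$
Evaluating at $(x,y)$, and using~\eqref{hair} and the periodicity of $W$, we obtain~\eqref{inner}.
\end{proof}

\begin{proof}[Proof of~\eqref{outer}]
Let $c>0$, and suppose that $u+v\geq\delta>0$ at points $(t_n,x_n,y_n)$ with $t_n\to+\infty$, $x_n\leq-ct_n$ and $y_n\leq R$. We must show that $c\leq c^*$. Put $k_n=\lfloor|x_n|/L\rfloor$. Since $w$ is bounded, local estimates allow us to apply Lemma~\ref{lem:restart} to $\tau_{-k_n}w(t_n)$, with $\kappa$ independent of $n$. Also $w_0\leq CS_1\phi$ for some $C$, since $w_0$ has compact support. Hence
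$$CS_{t_n+2}\phi\geq S_1w(t_n)\geq\kappa\tau_{k_n}\phi,\qquad\text{that is,}\qquad \big(t_n+2,\,k_n,\,\log(\kappa/C)\big)\in\Gamma.$$
Lemma~\ref{lem:bounds}(i), used with speed zero, provides $(T,0,\ell)\in\Gamma$ with $\ell>\log(C/\kappa)$. Adding the two triples, we find from the definition of $c^*$ that
$$c^*\geq\frac{k_nL}{t_n+2+T}\geq\frac{ct_n-L}{t_n+2+T}\longrightarrow c.$$
This completes the proof of Theorem~\ref{th:spread}.
\end{proof}

\section{The generalized principal eigenvalue}\label{sec:eigen}

We now \emph{define}
\begin{equation}\label{deflambda}
\lambda(\alpha)=\sup\Big\{\frac{\ell+\alpha kL}{t}\ :\ (t,k,\ell)\in\Gamma\Big\},
\end{equation}
and we check that it has the properties stated in Theorem~\ref{th:formula}. Lemma~\ref{lem:bounds}, with $c=2d\alpha$ in part~(i), gives
\begin{equation}\label{sandwich}
\gamma(\alpha)\leq\lambda(\alpha)\leq\max\{D\alpha^2,\gamma(\alpha)\}.
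\end{equation}
As a finite supremum of affine functions, $\lambda(\cdot)$ is convex and continuous.

\subsection{The formula for the speed}

\begin{lem}\label{lem:dual}
The function defined by~\eqref{deflambda} satisfies~\eqref{formula}.
\end{lem}

\begin{proof}
The definitions give $\alpha c^*\leq\lambda(\alpha)$ for all $\alpha>0$. For the converse, consider the planar set
$$G=\{(kL-c^*t,\ \ell)\ :\ (t,k,\ell)\in\Gamma\}.$$
It is closed under addition and, by the definition of $c^*$, it misses the open quadrant $O=(0,\infty)^2$. Its convex hull misses $O$ as well. Otherwise some convex combination with rational weights would lie in $O$, and clearing denominators would give a point of $G\cap O$. Separating these two convex sets, we obtain $\alpha,\beta\geq0$, not both zero, such that
$$\alpha(kL-c^*t)+\beta\ell\leq0\qquad\text{for all }(t,k,\ell)\in\Gamma.$$
By Lemma~\ref{lem:bounds}(i), some triple has $\ell>0$ and some triple has $kL>c^*t$. So $\alpha>0$ and $\beta>0$, and we may take $\beta=1$. The inequality then reads $\lambda(\alpha)\leq\alpha c^*$.
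\end{proof}

\subsection{Construction of the eigenfunction}

We first show that $\lambda(\alpha)$ controls the linearized flow from above.

\begin{lem}\label{lem:growth}
For every $\alpha\in\R$ and every compactly supported datum $\psi$, there is $C$ such that $S_t\psi\leq Ce^{\alpha x+\lambda(\alpha)t}(1,1)$ for all $t\geq0$.
\end{lem}

\begin{proof}
Since $\psi$ is below a multiple of $S_1\phi$, it is enough to treat $(u,v)=S_t\phi$. Write $\lambda=\lambda(\alpha)$, and let $N(T)$ be the supremum of $e^{-\alpha x-\lambda t}\max\{u,v\}$ over $0\leq t\leq T$ and all $x,y$. It is finite by~\eqref{crude}. The function $e^{-\alpha x-\lambda t}v$ solves a parabolic equation with zero order coefficient $\gamma(\alpha)-\lambda\leq0$, so its supremum is approached on $\{t=0\}$ or on $\{y=0\}$. Therefore, if $N(T)>2N(1)$, there are $t_0\in(1,T]$ and $x_0\in\R$ with
$$u(t_0,x_0)+v(t_0,x_0,0)\geq\tfrac12N(T)e^{\alpha x_0+\lambda t_0}.$$
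Choose $k$ with $|x_0+kL|\leq L$, and consider the solution
$$\tilde w(s)=N(T)^{-1}e^{\alpha kL-\lambda t_0}\,\tau_{-k}S_{t_0+s}\phi .$$
Its components are at most $e^{\alpha x+\lambda s}$ for $-1\leq s\leq0$. At $s=0$, their sum at the point $(x_0+kL,0)$ is at least $\frac12e^{-|\alpha|L}$. Local estimates and Lemma~\ref{lem:restart} give $\tilde w(1)\geq\kappa\phi$, with $\kappa$ independent of $T$. This means that
$$\big(t_0+1,\ k,\ \log(\kappa N(T))-\alpha kL+\lambda t_0\big)\in\Gamma,$$
and~\eqref{deflambda} yields $\kappa N(T)\leq e^\lambda$. Hence $N$ is bounded.
\end{proof}

If $(p,q)$ is a periodic solution of~\eqref{eigen}, possibly only in a strip along the road, then integration over a period shows that $\bar q(y)=\int_0^Lq(x,y)\,dx$ satisfies
\begin{equation}\label{average}
d\bar q''=(\lambda-\gamma(\alpha))\,\bar q,\qquad
d\bar q'(0)=\int_0^L\big(\nu q(\cdot,0)-\mu p\big)=(\lambda-D\alpha^2)\int_0^Lp .
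\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
In view of Lemma~\ref{lem:dual}, it remains to show that $\lambda(\alpha)$ is the least value for which~\eqref{eigen} has a positive periodic solution.

Let $(p,q)$ be such a solution for some $\lambda$. By comparison, $S_t\phi\leq Ce^{\alpha x+\lambda t}(p,q)$. Evaluating at $(-kL,y_0)$ shows that $\ell+\alpha kL-\lambda t$ is bounded from above on $\Gamma$. Since $\Gamma$ is closed under addition, this quantity is non-positive on $\Gamma$. Thus $\lambda\geq\lambda(\alpha)$.

To construct a solution, put $\lambda_n=\lambda(\alpha)+1/n$, and let $\psi_n$ be a smooth non-zero datum with zero road component and compact support in $\{y>n\}$. Choose $\eps_n>0$ with $\lambda(\alpha\pm\eps_n)\leq\lambda_n-\frac1{2n}$. Lemma~\ref{lem:growth}, applied with $\alpha\pm\eps_n$, bounds both components of $e^{-\alpha x-\lambda_nt}S_t\psi_n$ by $C_ne^{-\eps_n|x|-t/(2n)}$. We can therefore define a positive periodic pair by
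$$(p_n,q_n)=\sum_{k\in\Z}\tau_k\int_0^\infty e^{-\alpha x-\lambda_nt}S_t\psi_n\,dt .$$
Local estimates hold up to $t=0$, because $\psi_n$ is smooth and vanishes near the road, and they allow us to differentiate term by term. Integrating by parts in $t$, we see that $(p_n,q_n)$ solves~\eqref{eigen} with $\lambda=\lambda_n$ in $\{y<n\}$.

Normalize this pair by $\max p_n+\max q_n(\cdot,0)=1$, and fix $R>0$. By~\eqref{average}, the numbers $\bar q_n(0)$ and $\bar q_n'(0)$ are bounded, and hence so is $\bar q_n(R)$ for $n>R+1$. The interior Harnack inequality then bounds $q_n$ on the line $\{y=R\}$. Since $\lambda_n>\gamma(\alpha)$, the maximum principle bounds it in the strip $\{y\leq R\}$. By local estimates, a subsequence converges locally in $C^2$ to a non-negative periodic solution of~\eqref{eigen} with $\lambda=\lambda(\alpha)$. The limit inherits the normalization, so it is positive by Lemma~\ref{lem:comp}.
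\end{proof}

\section{Acceleration by the road}\label{sec:accel}

In this section $(p,q)$ is a positive periodic solution of~\eqref{eigen} with $\lambda=\lambda(\alpha)$.

\subsection{The diffusion threshold}

\begin{prop}\label{prop:threshold}
One has $\lambda(\alpha)=\gamma(\alpha)$ if and only if $D\alpha^2\leq\gamma(\alpha)$.
\end{prop}

\begin{proof}
If $D\alpha^2\leq\gamma(\alpha)$, use~\eqref{sandwich}. Conversely, if $\lambda(\alpha)=\gamma(\alpha)$, then $\bar q$ is affine by~\eqref{average}. Being positive on $[0,\infty)$, it has $\bar q'(0)\geq0$, and~\eqref{average} gives $\lambda(\alpha)\geq D\alpha^2$.
\end{proof}

For $\alpha>0$ we have $\lambda(\alpha)/\alpha\geq\gamma(\alpha)/\alpha\geq c^*_{KPP}$, and the second inequality is strict except at $\alpha_0=\sqrt{\rho/d}$. Since the minimum in~\eqref{formula} is attained,
$$c^*=c^*_{KPP}\iff\lambda(\alpha_0)=\gamma(\alpha_0)\iff\frac{D\rho}{d}\leq2\rho\iff D\leq2d .$$
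This is the first assertion of Theorem~\ref{th:speedup}.

\subsection{Large road diffusion}

Let $D>d$. For $\alpha=\sqrt{\rho/(D-d)}$, the bounds~\eqref{sandwich} give $\lambda(\alpha)=D\alpha^2$. Hence $c^*\leq D\sqrt{\rho/(D-d)}$. On the other hand, for every $\alpha>0$, the last equality in~\eqref{average} implies $\lambda(\alpha)-D\alpha^2\geq-\mu_1$. Using $\lambda(\alpha)\geq\rho$, we get
$$\Big(\frac{\lambda(\alpha)}{\alpha}\Big)^2\geq\frac{D\,\lambda(\alpha)^2}{\lambda(\alpha)+\mu_1}\geq\frac{D\rho^2}{\rho+\mu_1}.$$
Together with~\eqref{formula}, this completes the proof of Theorem~\ref{th:speedup}.

\subsection{Slowly decaying data}\label{sec:exp}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $w(t)$ be the solution. For any $\lambda>\lambda(\alpha)$, the pair $e^{\alpha x+\lambda t}(Kp,Kq+1)$ is a supersolution of the linearized system once $K(\lambda-\lambda(\alpha))p\geq\nu$. A multiple of it lies above $w(0)$. This gives~\eqref{outer} for every $c>\lambda(\alpha)/\alpha$.

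For~\eqref{inner} we may assume that $c^*<c<\lambda(\alpha)/\alpha$. By~\eqref{deflambda}, there are $(T,k,\ell')\in\Gamma$ and $\ell<\ell'$ such that $h:=\ell/\alpha+kL>cT$. Since $\lambda(\alpha^*)=\alpha^*c^*$, we also have $\ell/\alpha^*+kL\leq c^*T$. As $\alpha<\alpha^*$, these two inequalities force $\ell>0$.

Put $j_n=\lfloor n\ell/(\alpha L)\rfloor$. For a small fixed $\eps$, the hypothesis on the datum gives $w(0)\geq\eps e^{-n\ell}\tau_{j_n}\phi$ for all large $n$. Applying~\eqref{step} $n$ times, always with an amplitude at most $\eps$, we obtain
$$w(nT)\geq\eps\tau_{j_n+nk}\phi,\qquad\text{where }\ (j_n+nk)L=nh+O(1).$$
The argument of Section~\ref{sec:proof} now applies with $n=\lfloor|x|/h\rfloor$, since $t-nT\geq(1-cT/h)t\to+\infty$. The bounded range of $x$ which corresponds to small $n$ is covered by~\eqref{hair}, because $w(1)$ lies above a positive multiple of $\phi$. The last assertion follows from Proposition~\ref{prop:threshold}.
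\end{proof}

\section{Final remarks}

Lemma~\ref{lem:growth}, applied with $\alpha=\alpha^*$, gives slightly more than~\eqref{outer}. Any solution of~\eqref{model} with a compactly supported datum satisfies $u+v\leq Ce^{\alpha^*(x+c^*t)}$ in the whole half-plane, so the restriction $y\leq R$ can be dropped from~\eqref{outer}.

We have not treated the variants sketched in the last section of~\cite{GMZ}, namely a field of finite width and a reaction term on the road.

\end{document}
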